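# A short proof of the Frenkel–Malkin–Vybornov theorem on tame quivers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Frenkel, Malkin and Vybornov computed the root vectors of an affine Lie algebra as constructible functions on the representations of a tame quiver. We prove their theorem, with all signs and for every orientation, by one induction on dimension. The proof uses no reflection functors and no embeddings of Hall algebras. The only Euler characteristics computed are those of projective spaces. The same induction proves Ringel's theorem for Dynkin quivers.

## 1. The theorem

Let $Q$ be a quiver with vertex set $I$ whose underlying graph is a simply laced Dynkin diagram or one of the affine diagrams $\tilde A_n$ ($n\ge1$), $\tilde D_n$, $\tilde E_{6,7,8}$. The orientation is arbitrary. A *module* is a finite-dimensional nilpotent complex representation of $Q$, and $S_i$ is the simple module at $i$. We regard $i\in I$ as a basis vector of $\mathbb Z^I$ and put

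$$\langle x,y\rangle=\sum_i x_iy_i-\sum_{i\to j}x_iy_j,\qquad (x,y)=\langle x,y\rangle+\langle y,x\rangle,$$

$$q(x)=\langle x,x\rangle,\qquad \epsilon(x,y)=(-1)^{\langle x,y\rangle}.$$

Inside these forms a module stands for its dimension vector. We write $x\le y$ for the componentwise order, and $x<y$ if moreover $x\ne y$.

A *root* is a nonzero $x\in\mathbb Z^I$ with $q(x)\le 1$. It is *real* if $q(x)=1$. Every root is positive or negative. In Dynkin type $q$ is positive definite. In affine type $q$ is positive semidefinite with zero set $\mathbb Z\delta$, where $(\delta,-)=0$, all $\delta_i>0$, and $\delta_p=1$ for some vertex $p$, which we fix.

**The Lie algebra $\mathfrak n^\epsilon$.** It has a basis vector $e_\alpha$ in degree $\alpha$ for each positive real root $\alpha$. In affine type it also has a copy $\{h(n):h\in\mathbb C^I\}$ of $\mathbb C^I/\mathbb C\delta$ in degree $n\delta$, for each $n\ge1$. The brackets are

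$$[e_\alpha,e_\beta]=\begin{cases}\epsilon(\alpha,\beta)\,e_{\alpha+\beta}&\text{if }\alpha+\beta\text{ is a real root},\\ \epsilon(\alpha,\beta)\,\alpha(n)&\text{if }\alpha+\beta=n\delta,\\ 0&\text{otherwise},\end{cases}$$

$$[h(n),e_\alpha]=\epsilon(n\delta,\alpha)\,(h,\alpha)\,e_{\alpha+n\delta},\qquad [h(n),h'(m)]=0.$$

**The Hall algebra $\mathcal L$.** This is the associative algebra of isomorphism-invariant constructible functions on modules, graded by dimension vector [L]. Its product is

$$(f*g)(M)=\int_{U\subseteq M}f(U)\,g(M/U),$$

where the integral is over the variety of submodules, with respect to the Euler characteristic with compact support $\chi$. We put $[f,g]=f*g-g*f$. The characteristic function of the isomorphism class of $X$ is written $1_X$.

In affine type, an indecomposable $M$ of dimension $n\delta$ is a uniserial object of a tube (see §2). We write $\operatorname{top}M$ for its simple quotient *in that tube*.

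**Theorem.** *There is a unique Lie algebra homomorphism $\Xi:\mathfrak n^\epsilon\to\mathcal L$ with $\Xi(e_i)=1_{S_i}$. It is graded and injective, and the functions in its image are supported on indecomposables. Let $M$ be indecomposable of dimension $\gamma$.*

**(A)** *If $\gamma$ is real, then $\;\Xi(e_\gamma)(M)=(-1)^{\dim\operatorname{End}M-1}$.*

**(B)** *If $\gamma=n\delta$, then $\;\Xi(h(n))(M)=(-1)^{n-1}\langle h,\operatorname{top}M\rangle$ for all $h\in\mathbb C^I$.*

### Previous work

Ringel [R1] proved the Dynkin case by computing Hall polynomials case by case. The affine case is the main theorem of Frenkel, Malkin and Vybornov [FMV, §5.6]. They state (B) as two formulas on a spanning set, which we recover in §5.

Their proof treats the Dynkin, Kronecker and cyclic quivers first. It then develops homomorphisms between Hall algebras and transports these cases to $Q$ along four kinds of functors: subquiver embeddings, reflection functors, embeddings of tubes, and an embedding of the Kronecker category.

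I know of no simpler proof in the literature. Jiang and Sheng [JS] extend the result to enveloping algebras along the same lines, and Xiao, Xu and Zhang [XXZ] realize the whole affine algebra. The general isomorphism between the composition algebra and the enveloping algebra, due to Schofield and Lusztig (see [L]), does not give the values (A) and (B). We do not use it.

### What is new

The contribution is the proof, together with the uniform formula (B) on which the induction runs. For an acyclic quiver we evaluate one commutator $[1_X,g]$ at each indecomposable $M$. The submodule $X$ is chosen so that the integral is over a point, a projective line, or the complement of a linear subspace in a projective space. No special case is proved in advance, and no function is transported along any of the four kinds of functors above. The oriented cycle takes a short separate check.

From representation theory we quote only the classical description of the indecomposables, which [FMV] also quotes and which is needed to state the theorem. We do not need the Coxeter transformation, the existence of a Kronecker embedding, or the formula for the sum of the periods of the tubes.

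Several ingredients are known, and we prove them in the form we need. Lemma 1 is due to Riedtmann [Rie]. Lemma 2 uses Bongartz's universal extension [B] as an elementary substitute for Schofield induction [R3]. The resulting two cases in §4.1 correspond to Hubery's dichotomy for tame Schofield pairs (see [SS]). Lemma 3(a),(b) and the Claim in §4.2 are close to results of Szántó on modules of defect $-1$ ([Sz]; see [SS, §3]).

## 2. Standard facts and the existence of $\Xi$

A module $M$ is *exceptional* if $\operatorname{End}M=\mathbb C$ and $\operatorname{Ext}^1(M,M)=0$. The following facts are due to Gabriel, Nazarova, Donovan–Freislich and Dlab–Ringel. See [DR], [CB], or [R2, §3.6].

**(F1)** The category of modules is hereditary, and $\langle X,Y\rangle=\dim\operatorname{Hom}(X,Y)-\dim\operatorname{Ext}^1(X,Y)$. The dimension vectors of indecomposables are the positive roots. For a positive real root $\alpha$ there is exactly one indecomposable $M_\alpha$ of dimension $\alpha$. In Dynkin type it is exceptional.

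**(F2)** Let $C_N$ be the quiver with arrows $j\to j+1$, $j\in\mathbb Z/N$. A *tube of period $N$* is a category equivalent to the category of $C_N$-modules. Call its simple objects $T_j$. Its indecomposables are the uniserial objects $T_j[\ell]$ with factors $T_j,T_{j+1},\dots,T_{j+\ell-1}$, read from the top. The dimension of $\operatorname{End}T_j[\ell]$ is the multiplicity $\lceil \ell/N\rceil$ of $T_j$ among these factors.

In affine type define the *rank* by $r(x)=\langle x,\delta\rangle=-\langle\delta,x\rangle$. This is minus the defect. For $Q$ acyclic affine, call a module *preprojective*, *regular* or *preinjective* if all its indecomposable summands have positive, zero or negative rank, respectively. For such $Q$:

**(F3)** Indecomposables of nonzero rank are exceptional. If $P$ is preprojective, $R$ regular and $J$ preinjective, then
$$\operatorname{Hom}(R,P)=\operatorname{Hom}(J,P)=\operatorname{Hom}(J,R)=\operatorname{Ext}^1(P,R)=0.$$
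Hence submodules of preprojectives are preprojective. Also, a submodule of a regular module has rank $\ge0$, with equality only if it is regular.

**(F4)** The regular modules form an exact abelian subcategory closed under extensions. It is a direct sum of tubes, all but finitely many of period 1. In each tube the dimension vectors of the simple objects, called *regular simples*, add up to $\delta$.

We also use the Serre presentation.

**(F5)** $\mathfrak n^\epsilon$ is the Lie algebra with generators $e_i$ and relations $(\operatorname{ad}e_i)^{1-(i,j)}e_j=0$ for $i\ne j$.

To see (F5), recall the Frenkel–Kac construction [K, §7.8] of the Lie algebra $\mathfrak g$ of a Dynkin quiver. It has $[h,E_a]=(h,a)E_a$ and $[E_a,E_{-a}]=-a$, and $[E_a,E_b]=\epsilon(a,b)E_{a+b}$ when $a+b$ is a root. So in Dynkin type $\mathfrak n^\epsilon$ is the positive part $\mathfrak g_+$. In affine type take $\mathfrak g$ for the quiver $Q\setminus p$. Since
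$$\epsilon(a+m\delta,b+n\delta)=\epsilon(a,b)\,\epsilon(\delta,a)^n\,\epsilon(\delta,b)^m,$$
the assignments $e_{a+m\delta}\mapsto\epsilon(\delta,a)^mE_at^m$ and $h(n)\mapsto ht^n$, where $a_p=h_p=0$, identify $\mathfrak n^\epsilon$ with $\mathfrak g_+\oplus t\mathfrak g[t]$. This is the positive part of the affine Kac–Moody algebra [K, Theorem 7.4]. In both cases (F5) is now the Serre–Gabber–Kac theorem [K, Theorem 9.11].

**Lemma 1.** *If $f,g\in\mathcal L$ are supported on indecomposables, then so is $[f,g]$.*

*Proof.* Let $M=A\oplus B$ with $A,B\neq0$, and let $\mathbb C^*$ act on $M$ by scaling $B$. The integrand $f(U)g(M/U)$ is invariant. A constructible set with a $\mathbb C^*$-action has the same Euler characteristic as its fixed locus, so only submodules $U=A'\oplus B'$ with $A'\subseteq A$, $B'\subseteq B$ contribute. If both $U$ and $M/U$ are indecomposable, then $U=A$ or $U=B$. Thus $(f*g)(M)=f(A)g(B)+f(B)g(A)$, which is symmetric in $f$ and $g$. ∎

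Let $i\ne j$ and $a=-(i,j)$. The function $(\operatorname{ad}1_{S_i})^{a+1}1_{S_j}$ is supported on indecomposables of dimension $(a+1)i+j$. There are none, because $q((a+1)i+j)=a+2>1$. By (F5), $\Xi$ therefore exists and is unique. It is graded, and its image is supported on indecomposables by Lemma 1.

We will evaluate commutators as follows. Suppose that $\operatorname{End}X=\mathbb C$ and $\operatorname{Hom}(M,X)=0$. Then for every $g\in\mathcal L$,

$$[1_X,g](M)=\int_{\{[u]\in\mathbb P\operatorname{Hom}(X,M)\;:\;u\text{ injective}\}}g(\operatorname{coker}u).\tag{1}$$

Indeed, $(g*1_X)(M)=0$ because $X$ is not a quotient of $M$. The morphism $[u]\mapsto u(X)$ is a bijection onto the set of submodules isomorphic to $X$, so it preserves Euler integrals.

## 3. Two lemmas on modules

**Lemma 2.** *Let $M$ be exceptional and not simple. Then some indecomposable $X$ embeds in a direct sum of copies of $M$ and satisfies*
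$$\operatorname{Hom}(M,X)=\operatorname{Ext}^1(M,X)=\operatorname{Ext}^1(X,M)=0.$$

*Proof.* Choose a simple submodule $S\subset M$. Since $\operatorname{End}M=\mathbb C$, we have $\operatorname{Hom}(M,S)=0$. A basis of $\operatorname{Ext}^1(M,S)$ defines an extension
$$0\to S\to B\to M^m\to0$$
whose connecting map $\operatorname{Hom}(M,M^m)\to\operatorname{Ext}^1(M,S)$ is bijective. The long exact sequence gives $\operatorname{Hom}(M,B)=\operatorname{Ext}^1(M,B)=0$.

Since $\operatorname{Ext}^1(M^m,M)=0$, the inclusion $S\to M$ extends to $B$. Together with $B\to M^m$, this embeds $B$ in $M^{m+1}$. Let $X$ be an indecomposable summand of $B$. By heredity, $\operatorname{Ext}^1(X,M)$ is a quotient of $\operatorname{Ext}^1(M^{m+1},M)=0$. ∎

For acyclic $Q$, the indecomposable projectives $P_i$ satisfy $\langle P_i,x\rangle=x_i$. So the Euler form is nondegenerate and the vectors $\underline\dim P_i$ form a basis of $\mathbb Z^I$. In affine type $r(P_i)=\delta_i>0$, and in particular $r(P_p)=1$.

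**Lemma 3.** *Let $Q$ be acyclic affine, and let $P$ be indecomposable of rank one.*

*(a) Every nonzero map from $P$ to a preprojective module is injective.*

*(b) In each tube, $\langle P,T\rangle=\dim\operatorname{Hom}(P,T)$ equals $1$ for one regular simple $T$ and $0$ for the others.*

*(c) The group $\mathbb Z^I$ is generated by $\delta$ and the set $\Pi$ of rank one roots $\alpha$ with $0<\alpha<\delta$.*

*Proof.* (a) Otherwise the kernel and the image would both have positive rank, and these ranks add up to 1.

(b) We have $\operatorname{Ext}^1(P,T)=0$. So the numbers $\langle P,T\rangle$ are nonnegative, and by (F4) they add up to $\langle P,\delta\rangle=1$.

(c) Let $V$ be the subgroup generated by $\delta$ and $\Pi$. If $\alpha$ is a rank one root, then each $\alpha+m\delta$ is a root, hence positive or negative, and the least positive one lies in $\Pi$. So $V$ contains all rank one roots.

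We show by induction on the rank that $V$ contains every positive root $\beta$ of positive rank. This suffices, since it applies to each $\underline\dim P_i$.

The module $X=M_{\beta+\delta}$ is nonzero at $p$, so by (a) it contains a copy of $P_p$. Let $L$ be maximal among its submodules of rank one. Being preprojective of rank one, $L$ is indecomposable, so $\underline\dim L\in V$. Every submodule of $X$ properly containing $L$ has rank at least 2. Hence every indecomposable summand of $X/L$ has positive rank. These ranks add up to $r(\beta)-1$, so $\underline\dim X/L\in V$ by induction. Thus $\beta\in V$. ∎

## 4. Proof of (A) and (B)

We use induction on the total dimension of $M$, for all quivers at once. For simple $M$ the statement is the definition of $\Xi$, so assume that $M$ is not simple.

If $\alpha$ is a positive real root with $\operatorname{End}M_\alpha=\mathbb C$, then (A) says that $\Xi(e_\alpha)=1_{M_\alpha}$. We use the induction hypothesis in this form.

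### 4.1. $Q$ is acyclic and $M$ is exceptional

We must show that $\Xi(e_\gamma)(M)=1$.

In affine type we may assume $r(\gamma)\ge0$, by duality. Indeed, $e_\alpha\mapsto e_\alpha$, $h(n)\mapsto-h(n)$ defines an anti-isomorphism $\mathfrak n^\epsilon(Q)\to\mathfrak n^\epsilon(Q^{\rm op})$, and vector space duality $D$ reverses Hall products. Comparing on generators gives $\Xi_Q(e_\gamma)(M)=\Xi_{Q^{\rm op}}(e_\gamma)(DM)$. Passing to $Q^{\rm op}$ changes the sign of the rank.

Take $X$ from Lemma 2, and put $\alpha=\underline\dim X$ and $d=\dim\operatorname{Hom}(X,M)\ge1$. Then
$$\langle\gamma,\alpha\rangle=0,\qquad (\alpha,\gamma)=\langle\alpha,\gamma\rangle=d.$$
In particular $\alpha\notin\mathbb Z\delta$, so $\alpha$ is real. Since $0\le q(\gamma-\alpha)=2-d$, we have $d=1$ or $d=2$.

Let $Y$ be the cokernel of any injection $X\to M$. Since $\operatorname{Hom}(M,X)=\operatorname{Ext}^1(M,X)=0$, we have $\operatorname{Hom}(M,Y)\cong\operatorname{End}M=\mathbb C$. As $\operatorname{End}Y$ embeds in $\operatorname{Hom}(M,Y)$, it follows that
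$$\operatorname{End}Y=\mathbb C.\tag{2}$$

**Suppose $d=1$.** The components of an embedding of $X$ in a power of $M$ are all multiples of one map $u:X\to M$, so $u$ is injective. Then $\operatorname{End}X$ embeds in $\operatorname{Hom}(X,M)$, so $\operatorname{End}X=\mathbb C$. The cokernel $Y$ of $u$ has dimension $\beta=\gamma-\alpha$, which is a real root with $\langle\alpha,\beta\rangle=0$. Hence $e_\gamma=[e_\alpha,e_\beta]$. By (2), induction and (1),
$$\Xi(e_\gamma)(M)=[1_X,1_Y](M)=\chi(\mathrm{point})=1.$$

**Suppose $d=2$.** Then $q(\gamma-\alpha)=0$, and $\gamma\ne\alpha$ because $\langle\gamma,\alpha\rangle=0$. So $Q$ is affine and $\gamma-\alpha=k\delta$ for an integer $k$. From
$$1=\langle\gamma,\gamma-\alpha\rangle=k\,r(\gamma)$$
we get $k=r(\gamma)=1$. Thus $X$ and $M$ both have rank one, $X$ is exceptional, and
$$[e_\alpha,\gamma(1)]=-\epsilon(\delta,\alpha)\,(\gamma,\alpha)\,e_\gamma=2e_\gamma.$$

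By Lemma 3(a), every nonzero map $X\to M$ is injective. Its cokernel $Y$ has dimension $\delta$ and is indecomposable by (2). Since $M$ maps onto $\operatorname{top}Y$, Lemma 3(b) gives $\langle\gamma,\operatorname{top}Y\rangle=1$. So $\Xi(\gamma(1))(Y)=1$ by the induction hypothesis (B). Now (1) gives
$$2\,\Xi(e_\gamma)(M)=[1_X,\Xi(\gamma(1))](M)=\chi(\mathbb P^1)=2.$$

### 4.2. $Q$ is acyclic and $M$ is not exceptional

By (F1) and (F3), $Q$ is affine and $M$ lies in a tube. Its length in the tube is at least the period. Otherwise $\operatorname{End}M=\mathbb C$ and $0<\gamma<\delta$, so $q(\gamma)=1$ and $M$ would be exceptional. Hence $\gamma\ge\delta$.

Write $T=\operatorname{top}M=M/R$. Since $M$ is uniserial in its tube, $R$ contains every proper regular submodule of $M$. So (F3) gives:

$$\text{every proper submodule of }M\text{ not contained in }R\text{ has positive rank.}\tag{3}$$

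Let $\alpha\in\Pi$, $P=M_\alpha$ and $\beta=\gamma-\alpha$. Then $\beta>0$ and $r(\beta)=-1$.

**Claim.** *A map $u:P\to M$ is injective with indecomposable cokernel if and only if $u(P)\not\subseteq R$.*

*Proof.* Suppose $u(P)\not\subseteq R$. Since $\alpha<\gamma$, the submodule $u(P)$ is proper, so it has positive rank by (3). Then $\ker u$ is preprojective of rank $\le0$, hence zero. By (3) again, every nonzero quotient of $\operatorname{coker}u$ has negative rank. As $\operatorname{coker}u$ has rank $-1$, it cannot be a direct sum of two nonzero modules.

Conversely, if $u$ is injective with indecomposable cokernel, then the cokernel is preinjective. It cannot map onto $T$, so $u(P)\not\subseteq R$. ∎

Suppose that $\beta$ is a root. It is real, since its rank is nonzero. By (F3) and induction, $\Xi(e_\alpha)=1_P$ and $\Xi(e_\beta)=1_{M_\beta}$. Since $\operatorname{Hom}(M,P)=0$, formula (1) and the Claim give

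$$\begin{aligned}\Xi([e_\alpha,e_\beta])(M)&=\chi\big(\mathbb P\operatorname{Hom}(P,M)\setminus\mathbb P\operatorname{Hom}(P,R)\big)\\&=\dim\operatorname{Hom}(P,M)-\dim\operatorname{Hom}(P,R)=\langle\alpha,T\rangle.\end{aligned}\tag{4}$$

The last equality holds because $\operatorname{Ext}^1(P,-)$ vanishes on regular modules. Note also that $\epsilon(\alpha,\beta)=(-1)^{\langle\alpha,\gamma\rangle-1}$.

**Suppose $\gamma=n\delta$.** For every $\alpha\in\Pi$ the vector $\beta$ is a root, and $\langle\alpha,\gamma\rangle=n$. So $[e_\alpha,e_\beta]=(-1)^{n-1}\alpha(n)$, and (4) is exactly (B) for $h=\alpha$. Both sides of (B) are linear in $h$ and vanish at $h=\delta$. By Lemma 3(c), (B) holds for all $h$.

**Suppose $\gamma$ is real.** The Euler form is nondegenerate and $\langle\delta,T\rangle=0$. So by Lemma 3(c) we can choose $\alpha\in\Pi$ with $\langle\alpha,T\rangle\ne0$. Then $\operatorname{Hom}(P,M)\ne\operatorname{Hom}(P,R)$, and the Claim shows that $\beta$ is a root.

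By Lemma 3(b), $\langle\alpha,T\rangle=1$, and $\langle\alpha,\gamma\rangle$ is the multiplicity of $T$ among the regular composition factors of $M$. By (F2) this multiplicity is $\dim\operatorname{End}M$. So $[e_\alpha,e_\beta]=(-1)^{\dim\operatorname{End}M-1}e_\gamma$, and (4) is exactly (A).

### 4.3. $Q$ is the oriented cycle $C_N$, $N\ge2$

Here $\langle i,x\rangle=x_i-x_{i+1}$ and $r=0$. Let $M$ have length $\ell\ge2$, top $S_t$ and socle $S_s$. Put $M'=M/\operatorname{soc}M$ and $M''=\operatorname{rad}M$. These are indecomposable of length $\ell-1$, with tops $S_t$ and $S_{t+1}$. Writing $\delta_{i,j}$ for the Kronecker symbol, uniseriality gives
$$[1_{S_i},f](M)=\delta_{i,s}\,f(M')-\delta_{i,t}\,f(M'').$$
We apply this, the induction hypothesis and (F2) in three cases.

- **$\ell=nN$.** Then $s=t-1$ and $i(n)=-[e_i,e_{\gamma-i}]$ for every $i$. The endomorphism algebras of $M'$ and $M''$ have dimension $n$. So
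$$\Xi(i(n))(M)=(-1)^{n-1}(\delta_{i,t}-\delta_{i,t-1})=(-1)^{n-1}\langle i,t\rangle,$$
which is (B).

- **$\ell=nN+1$.** Then $s=t$ and $-2e_\gamma=[e_t,t(n)]$. So
$$-2\,\Xi(e_\gamma)(M)=(-1)^{n-1}\big(\langle t,t\rangle-\langle t,t+1\rangle\big)=2(-1)^{n-1}.$$
This is (A), since $\dim\operatorname{End}M=n+1$.

- **$\ell\not\equiv0,1\pmod N$.** Then $\gamma-s$ is real and $\langle s,\gamma-s\rangle=0$, so $e_\gamma=[e_s,e_{\gamma-s}]$. As $s\ne t$, we get $\Xi(e_\gamma)(M)=\Xi(e_{\gamma-s})(M')$. This is (A), since $\lceil\ell/N\rceil=\lceil(\ell-1)/N\rceil$.

This completes the proof of (A) and (B). ∎

## 5. Injectivity, the original formulas, and the image

### Injectivity

By (A), $\Xi$ is injective on each real root space. For the oriented cycle, $\Xi(h(n))$ takes the values $\pm(h_j-h_{j-1})$, which all vanish only if $h\in\mathbb C\delta$.

Let $Q$ be acyclic affine. Let $W\subseteq\mathbb Z^I$ be the subgroup generated by the dimension vectors of regular simples; it contains $\delta$. If $\alpha\ge\delta$ is a rank one root, then $P_p$ embeds in $M_\alpha$ by Lemma 3(a). The cokernel has rank zero. Each of its submodules has rank $\ge0$, because the preimage in $M_\alpha$ has rank $\ge1$. So the cokernel is regular. It follows that all rank one roots are congruent modulo $W$, and Lemma 3(c) gives
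$$\mathbb Z^I=W\oplus\mathbb Z\alpha\qquad\text{for every rank one root }\alpha.\tag{5}$$

If $\Xi(h(n))=0$, then by (B) the linear form $\langle h,-\rangle$ vanishes on $W$. By (5) it is proportional to $\langle\delta,-\rangle$. Nondegeneracy gives $h\in\mathbb C\delta$, that is, $h(n)=0$. The Theorem is proved. ∎

### The formulas as stated in [FMV]

Their first formula is (A):
$$\Xi(e_\alpha)=(-1)^{1+\dim\operatorname{End}M_\alpha}\,1_{M_\alpha}.$$

For the second, let $T_j$ be the simple objects of a tube and put $\alpha_j=\underline\dim T_j$. We have $\langle T_j,T_k\rangle=\delta_{j,k}-\delta_{j+1,k}$, and different tubes are orthogonal for the Euler form. So if the tube has period $N$, (B) gives
$$\Xi(\alpha_j(n))=(-1)^{n+1}\big(1_{T_j[nN]}-1_{T_{j+1}[nN]}\big).\tag{6}$$
This is their second formula. It includes their result for the oriented cycle.

Now let $Q$ be acyclic and let $\alpha$ be a positive rank one root. Let $\mathcal F_n(\alpha)$ be the set of classes of indecomposables $M$ of dimension $n\delta$ with $\langle\alpha,\operatorname{top}M\rangle=1$. By Lemma 3(b) it has exactly one member in each tube, and (B) gives
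$$\Xi(\alpha(n))=(-1)^{n+1}\,1_{\mathcal F_n(\alpha)}.\tag{7}$$

The third formula of [FMV] refers to a chosen functor $\mathcal K$ from Kronecker modules to $Q$-modules with the following properties.

- It is exact and fully faithful, and its image is closed under extensions.
- It sends the simple injective to a module $A$ and the simple projective to a module $B$, with $\underline\dim A+\underline\dim B=\delta$.
- It sends the indecomposables of dimension $(n,n)$ to a family $\mathcal K_n$ with one member in each tube.

With $\alpha_0=\underline\dim A$, the formula reads
$$\Xi(\alpha_0(n))=-(-1)^{n+1}\,1_{\mathcal K_n}.\tag{8}$$

We deduce (8) for every such $\mathcal K$. The functor preserves $\operatorname{Hom}$ and $\operatorname{Ext}^1$. So $A$ and $B$ are indecomposable, $r(B)=\langle B,A\rangle+\langle B,B\rangle=1$, and $r(A)=-1$. Each $M\in\mathcal K_n$ fits into an exact sequence
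$$0\to B^n\to M\to A^n\to0.$$
Since $A$ is preinjective, $\operatorname{Hom}(A,\operatorname{top}M)=0$, and therefore $\operatorname{Hom}(B,\operatorname{top}M)\ne0$. Thus $\mathcal K_n\subseteq\mathcal F_n(\delta-\alpha_0)$. Both sets have one member in each tube, so they are equal. Now (8) is (7) for $\alpha=\delta-\alpha_0$. Taking $\mathcal K$ to be the identity gives their result for the Kronecker quiver.

By (5), the elements on the left of (6) and (8) have arguments spanning the root space of degree $n\delta$. So these formulas describe $\Xi$ completely, as asserted in [FMV].

### The image

Let $Q$ be acyclic affine, and consider integer-valued functions on the indecomposables of dimension $n\delta$. The functions (6) generate the group of those whose sum over every tube is zero. The function (7) has the same sum $\pm1$ over every tube.

By (5), $\Xi$ therefore maps the lattice $\{h(n):h\in\mathbb Z^I\}$ onto the group of integer-valued functions whose sum over a tube does not depend on the tube. The same statement holds over $\mathbb C$. These are the descriptions of the imaginary root spaces and their integral forms in [FMV, §§5.6–5.7]. For the oriented cycle, (6) shows that the image consists of the functions with sum zero.
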